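\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cala}{\mathcal{A}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calx}{\mathcal{X}}
\numberwithin{equation}{section}

\begin{document}

\title[Sharply $2$-transitive groups by gluing]
{Non-split sharply $2$-transitive groups by gluing along pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rips, Segev and Tent that every
group embeds in a sharply $2$-transitive group whose only abelian normal
subgroup is trivial, including its strong form for a group with a malnormal
subgroup. The proof glues copies of a permutation action along pairs of
points. It uses no presentations, no normal forms and no transfinite
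induction.
\end{abstract}

\maketitle

\section{Introduction}

A sharply $2$-transitive group is said to \emph{split} if it has a
non-trivial abelian normal subgroup. The finite ones, determined by
Zassenhaus \cite{Z}, all split. The question whether the infinite ones do
was open until Rips, Segev and Tent \cite{RST} embedded an arbitrary group
in a non-split example. Their proof analyses cancellation in free products
and HNN extensions. Tent and Ziegler \cite{TZ} then found a shorter proof,
in which a partial action of an amalgamated product is extended step by step
and each step is checked on cyclically reduced words. Linear and finitely
presented examples are now known \cite{GG,AA,NS}; see \cite{T} for a survey.

Here we prove the theorems of \cite{RST} without computing with words. We
build a set first and obtain the group as its group of symmetries. The
argument is self-contained, and Appendix \ref{app} compares it with the two
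earlier ones.

Maps act on the right and are composed from left to right. We write
$X^{(2)}$ for the set of ordered pairs of distinct points of $X$. Call an
action $(G,X)$ \emph{admissible} if no element $g\ne 1$ fixes two points and
no involution fixes a point. Transitivity is not required. An
\emph{extension} of $(G,X)$ is an action $(H,Y)$ with $G\le H$ and
$X\subseteq Y$ that restricts to the given action of $G$ on $X$.

\begin{thm}\label{thm step}
Every admissible action $(G,X)$ with $|X|\ge 3$ has an admissible extension
$(H,Y)$ such that
\begin{itemize}
\item[(a)] $X^{(2)}$ is contained in a single orbit of $H$ on $Y^{(2)}$;
\item[(b)] if some $G$-orbit on $X$ misses at least two points of $X$, then
$H$ contains two involutions that do not commute;
\item[(c)] $|Y|\le\max(|X|,\aleph_0)$.
\end{itemize}
\end{thm}

\begin{remark}
A pair of points of $X$ lies in just one of the orbits of $G$ on $X^{(2)}$.
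For each of the other orbits we glue on a copy of $X$ along this pair, in
such a way that inside the copy the pair lies in that orbit. We do the same
for all the new pairs, and so on. In the resulting set $Y$ the pairs of $X$
can no longer be told apart.
\end{remark}

Iterating Theorem \ref{thm step} gives the next result. As in \cite{RST}, a
subgroup $A$ of $G$ is called \emph{malnormal} if $A\ne G$ and
$A\cap g^{-1}Ag=1$ whenever $g\notin A$.

\begin{thm}[Rips--Segev--Tent]\label{thm rst}
Suppose that $A$ is a malnormal subgroup of $G$ and has no involutions. Then
there are a group $\calg\ge G$ and a malnormal subgroup $\cala$ of $\calg$
with the following properties:
\begin{enumerate}
\item $\cala\cap G=A$;
\item the action of $\calg$ on $\cala\backslash\calg$ is sharply
$2$-transitive;
\item $\cala$ has no involutions;
\item the only abelian normal subgroup of $\calg$ is the trivial one;
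\item if $G$ is infinite, then $|\calg|=|G|$ and
$|\cala\backslash\calg|=|A\backslash G|$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.3]{RST}, except that we also allow $G$ to be sharply
$2$-transitive on $A\backslash G$. It contains \cite[Theorem 1.1]{RST} as
well. Indeed, if $t,u,v\in G$ satisfy $t\notin A$ and $Au\ne Av$, then
$\cala\ne\cala t$ and $\cala u\ne\cala v$ by (1), so (2) provides
$f\in\calg$ with $\cala f=\cala u$ and $\cala tf=\cala v$. The remaining
statement, \cite[Theorem 1.4]{RST}, is a special case:

\begin{thm}[Rips--Segev--Tent]
Every group embeds in a non-split sharply $2$-transitive group whose
involutions fix no point.
\end{thm}

\begin{proof}
Enlarge the group if it is trivial, and use Theorem \ref{thm rst} with $A=1$.
\end{proof}

Several ideas below are borrowed. Passing to the union of a chain of
extensions, and detecting non-splitting by two non-commuting involutions,
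are as in \cite{RST}. Intransitive actions and the adjunction of regular
orbits are used in \cite{TZ}. Defining a group by its local action along a
tree is in the spirit of Burger and Mozes \cite{BM} and Smith \cite{Sm}; see
also \cite{LLMW}. The fixed point arguments on trees are standard \cite{Se}.

\section{Preliminaries for Theorem \ref{thm step}: the set $Y$}

In this section and the next, $(G,X)$ is admissible and $|X|\ge 3$. Thus $G$
acts freely on $X^{(2)}$, and we regard its elements as permutations of $X$.

The set $Y$ will be a union of subsets called \emph{sheets}. Each sheet $S$
is created together with a bijection $c_S\colon X\to S$. The maps
$gc_S\colon X\to Y$, for $g\in G$, are the \emph{charts} of $S$. A
two-element subset of a sheet is a \emph{hinge}.

At stage $0$ there is one sheet, $X$, and $c_X$ is the identity. At stage
$n+1$ we treat every hinge that first appeared at stage $n$. Such a hinge so
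far lies in a single sheet $S$. Order it as $(y,z)$. For each $G$-orbit on
$X^{(2)}$ other than that of $(y,z)c_S^{-1}$, choose a pair $(a,b)$ in the
orbit and create a sheet $S'$ with
\[
(a,b)c_{S'}=(y,z).
\]
All other points of $S'$ are new, and different sheets receive different new
points. We say that $S'$ is \emph{attached along} $\{y,z\}$. Every other
hinge in $S'$ contains a new point, so at the end of this stage it lies only
in $S'$, and the construction can continue.

Let $Y$ be the union of the sheets from all stages $n=0,1,2,\dots$. Let $T$
be the bipartite graph whose vertices are the sheets and the hinges, each
hinge being joined to the sheets that contain it. For $y\in Y$, let $T_y$ be
the subgraph induced on the vertices containing $y$.

\begin{lemma}\label{lem Y}\leavevmode
\begin{enumerate}
\item If $(a,b)\in X^{(2)}$ and $\{y,z\}$ is a hinge, then exactly one chart
maps $(a,b)$ to $(y,z)$.
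\item $T$ is a tree, and each $T_y$ is a subtree.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Reversing both pairs if necessary, we may assume that $(y,z)$ is the
ordering used in the construction. Let $S$ be any sheet containing $y$ and
$z$. The pairs mapped to $(y,z)$ by charts of $S$ form the $G$-orbit of
$(y,z)c_S^{-1}$. Each is so mapped by only one chart of $S$, because $G$ acts
freely on $X^{(2)}$. The sheets containing $\{y,z\}$ are the one in which it
first appeared and those attached along it, and by construction every orbit
occurs for exactly one of these.

(2): The graph $T$ grows from the vertex $X$ by adding leaves: a new sheet is
joined to the hinge along which it is attached, and a new hinge to the sheet
in which it appears. So $T$ is a tree. Apart from the sheet in which $y$ was
created, every vertex of $T_y$ is joined, when it is added, to an earlier
vertex of $T_y$. So $T_y$ is connected.
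\end{proof}

\section{The group $H$}

We now define $H$ and establish Theorem \ref{thm step}. Let $M$ be the monoid
of all maps $h\colon Y\to Y$ such that $ch$ is a chart for every chart $c$,
and let $H$ be the group of invertible elements of $M$. Then $H$ permutes the
sheets and permutes the hinges, so it acts on $T$. By the definition of the
charts of a sheet $S$,
\begin{equation}\label{eq sheet}
\text{if $h\in H$ and $Sh=S$, then $c_Sh=gc_S$ for some $g\in G$.}
\end{equation}

\begin{thm}\label{thm H}\leavevmode
\begin{enumerate}
\item Two elements of $M$ that agree at both points of a hinge are equal.
\item Every chart $c\colon X\to Y$ extends to an element of $M$.
\item The action $(H,Y)$ is admissible.
\end{enumerate}
\end{thm}

Before proving this we deduce Theorem \ref{thm step} from it.

\begin{proof}[Proof of Theorem \ref{thm step}]
Each $g\in G$ is a chart, so by Theorem \ref{thm H}(1) and (2) it has a
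unique extension in $M$. By uniqueness, taking extensions preserves products
and the identity. This embeds $G$ in $H$, and $(H,Y)$ is an admissible
extension of $(G,X)$ by Theorem \ref{thm H}(3).

(a): Let $p,q\in X^{(2)}$. Lemma \ref{lem Y}(1) and Theorem \ref{thm H}(2)
give $h,k\in M$ with $ph=q$ and $qk=p$. Then $hk=kh=1$ by Theorem
\ref{thm H}(1), so $h\in H$.

(b): Take $a\in X$ and distinct points $b,b'\in X$ outside the orbit $aG$. By
(a), there are $s,s'\in H$ interchanging the two points of $P=\{a,b\}$ and of
$P'=\{a,b'\}$, respectively. They are involutions by Theorem \ref{thm H}(1),
and by \eqref{eq sheet} neither maps the sheet $X$ to itself. Hence
\[
P',\quad X,\quad P=Ps,\quad Xs,\quad P's
\]
is a path without backtracking in the tree $T$. If $s'$ commuted with $s$, it
would fix both ends of this path and therefore the vertex $X$, a
contradiction.

(c): By induction, each stage creates at most $\max(|X|,\aleph_0)$ sheets.
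\end{proof}

\begin{proof}[Proof of Theorem \ref{thm H}]
(1): Suppose that $h,k\in M$ agree at both points of a hinge, and let $S$ be
a sheet containing that hinge. The charts $c_Sh$ and $c_Sk$ agree at two
points, so they are equal by Lemma \ref{lem Y}(1). Thus $h$ and $k$ agree on
$S$, and in particular on every hinge in $S$. As $T$ is connected, $h=k$.

(2): We define $h$ stage by stage so that $c_Sh$ is a chart for every sheet
$S$. Then every $gc_Sh$ is a chart too, so $h\in M$. On $X$ put $h=c$. Let
$S'$ be attached along $\{y,z\}$, with $(a,b)c_{S'}=(y,z)$. An earlier sheet
contains $y$ and $z$, and $h$ already maps it bijectively onto a sheet, so
$\{yh,zh\}$ is a hinge. Let $d$ be the chart mapping $(a,b)$ to $(yh,zh)$,
and define $h$ on $S'$ by $c_{S'}h=d$. This agrees with the values already
given to $y$ and $z$, and the other points of $S'$ are new.

(3): Let $h\in H$ fix a point $y$, so that $h$ preserves $T_y$. We must show
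that $h=1$ if either $h^2=1$ or $h$ fixes a second point.

Suppose that $h^2=1$, and take a vertex $w$ of $T_y$. The path from $w$ to
$wh$ lies in $T_y$ and is reversed by $h$. It has even length, since its ends
are both sheets or both hinges. So $h$ fixes its middle vertex. If this
vertex is a hinge, then $h$ fixes $y$ and hence also its other point, and
$h=1$ by (1). If it is a sheet $S$, then the element $g\in G$ in
\eqref{eq sheet} satisfies $g^2=1$ and fixes $yc_S^{-1}$. Since $(G,X)$ is
admissible, $g=1$. So $h$ is the identity on $S$, and again $h=1$ by (1).

Suppose that $h$ fixes a point $z\ne y$. If $\{y,z\}$ is a hinge, then $h=1$
by (1). If not, $T_y$ and $T_z$ are disjoint $h$-invariant subtrees, so $h$
fixes every vertex of the unique shortest path from $T_y$ to $T_z$. This path
has at least one edge, so one of its vertices is a hinge. Then $h^2$ fixes
both points of that hinge. Hence $h^2=1$ by (1), and $h=1$ by the preceding
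paragraph.
\end{proof}

\section{The proof of Theorem \ref{thm rst}}

Let $G_0=G$ act by right multiplication on the disjoint union
\[
X_0=(A\backslash G)\sqcup G.
\]
The hypotheses on $A$ say that this action is admissible. Since $A\ne G$, the
orbit $G$ misses at least two points of $X_0$, and $|X_0|\ge 3$. Obtain
$(G_{n+1},X_{n+1})$ from $(G_n,X_n)$ by Theorem \ref{thm step}, and let
\[
\calg=\bigcup_{n\ge 0}G_n\qquad\text{act on}\qquad
\calx=\bigcup_{n\ge 0}X_n.
\]
This action is admissible, since a violation would already occur in some
$(G_n,X_n)$. It is $2$-transitive by Theorem \ref{thm step}(a), and therefore
sharply $2$-transitive. Let $\cala$ be the stabilizer of the point
$A\in X_0$, and identify $\calx$ with $\cala\backslash\calg$. Then
$\cala\cap G=A$, and admissibility says that $\cala$ is malnormal and has no
involutions. This proves (1)--(3).

Suppose that $N\ne 1$ is an abelian normal subgroup of $\calg$. As $\calg$ is
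$2$-transitive, $N$ is transitive. As $N$ is abelian, an element of $N$ that
fixes one point then fixes them all. So $\calg=\cala N$ and $\cala\cap N=1$,
and $\calg/N\cong\cala$ has no involutions. Hence all involutions of $\calg$
lie in $N$ and commute. But $G_1$ contains two that do not, by Theorem
\ref{thm step}(b). This proves (4).

Finally, let $G$ be infinite. Then $|\calx|=|X_0|=|G|$ by Theorem
\ref{thm step}(c), and $|\calg|=|\calx^{(2)}|=|G|$ by (2). Since $G$ acts
freely on the non-empty set $(A\backslash G)^{(2)}$, we have
$|A\backslash G|\le|G|\le|A\backslash G|^2$, so $|A\backslash G|=|G|$ as
well. This proves (5).\qed

\appendix

\section{A comparison with the earlier constructions}\label{app}

Nothing in this appendix is used above.

In an admissible action, the setwise stabilizer of a pair of points has order
$1$ or $2$. Both earlier proofs treat these two possibilities separately. In
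\cite{RST} they lead to a free product and to an HNN extension, each with its
own malnormality argument. In \cite{TZ} they lead to two families of
generators and to four lemmas on reduced words: for each family, one lemma
joins two pairs and one enlarges the domain of a generator. Moreover,
\cite{TZ} assumes that all involutions of the initial group are conjugate, and
reaches arbitrary groups through preliminary HNN extensions.

In our construction a pair has a stabilizer of order $2$ precisely when its
orbit in $X^{(2)}$ is closed under reversal, and Lemma \ref{lem Y}(1) holds
whether or not this happens. So the distinction never arises, and all pairs
are joined at once. The work done by normal forms in the earlier proofs is
done by the two fixed point arguments of Theorem \ref{thm H}(3).

The groups themselves are not of a new kind. The group $H$ acts on $T$ with
edge stabilizers of order at most $2$, so Bass--Serre theory \cite{Se}
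describes it by amalgams and HNN extensions over such subgroups. The
simplification is that this description is never needed. On the other hand,
\cite{TZ} identifies its sharply $2$-transitive group explicitly, which is
what the application in \cite{AA} uses, and we do not do this for $\calg$.

\begin{thebibliography}{LLMW}

\bibitem[AA]{AA} M.~Amelio and S.~Andr\'e, \emph{Non-split sharply $2$- and
$3$-transitive groups in $\mathrm{SL}_n(\mathbb Z)$}, arXiv:2604.07001.

\bibitem[BM]{BM} M.~Burger and S.~Mozes, \emph{Groups acting on trees: from
local to global structure}, Publ. Math. Inst. Hautes \'Etudes Sci.
\textbf{92} (2000), 113--150.

\bibitem[GG]{GG} Y.~Glasner and D.~D.~Gulko, \emph{Non-split linear sharply
$2$-transitive groups}, Proc. Amer. Math. Soc. \textbf{149} (2021),
2305--2317.

\bibitem[LLMW]{LLMW} F.~Lehner, C.~Lindorfer, R.~G.~M\"oller and W.~Woess,
\emph{Graphs of group actions and group actions on trees}, arXiv:2603.29030.

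\bibitem[NS]{NS} J.~de la Nuez Gonz\'alez and R.~Sullivan, \emph{Two
generalisations of sharp $k$-transitivity}, arXiv:2502.11166.

\bibitem[RST]{RST} E.~Rips, Y.~Segev and K.~Tent, \emph{A sharply
$2$-transitive group without a non-trivial abelian normal subgroup}, J. Eur.
Math. Soc. \textbf{19} (2017), 2895--2910; arXiv:1406.0382.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem[Sm]{Sm} S.~M.~Smith, \emph{A product for permutation groups and
topological groups}, Duke Math. J. \textbf{166} (2017), 2965--2999.

\bibitem[T]{T} K.~Tent, \emph{From the Cherlin--Zilber Conjecture via sharply
$2$-transitive groups to the Burnside problem}, arXiv:2606.18207.

\bibitem[TZ]{TZ} K.~Tent and M.~Ziegler, \emph{Sharply $2$-transitive
groups}, Adv. Geom. \textbf{16} (2016), 131--134; arXiv:1408.5612.

\bibitem[Z]{Z} H.~Zassenhaus, \emph{\"Uber endliche Fastk\"orper}, Abh. Math.
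Sem. Univ. Hamburg \textbf{11} (1935/36), 187--220.

\end{thebibliography}

\end{document}
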